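\documentclass{amsart}

\usepackage[a4paper, margin = 60pt]{geometry}
\usepackage{amsmath,amsthm,amssymb,array}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\A{\mathcal{A}}
\newcommand\D{\mathcal{D}}
\newcommand\N{\mathcal{N}}
\newcommand\LL{\mathcal{L}}
\newcommand\W{\operatorname{W}}
\newcommand\res{\operatorname{res}}
\newcommand\disc{\operatorname{disc}}
\newcommand\lc{\operatorname{lc}}
\newcommand\OPS{\operatorname{OPS}}
\newcommand\wf{\widetilde{f}}
\newcommand\wF{\widetilde{F}}
\newcommand\wl{\widetilde{\lambda}}
\newcommand\pp{\mathbf{p}}
\newcommand\sD{\mathsf{D}}
\newcommand\sP{\mathsf{P}}
\newcommand\sQ{\mathsf{Q}}
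\newcommand\sS{\mathsf{S}}
\newcommand\sL{\mathsf{L}}
\newcommand\sE{\mathsf{E}}

\title{Discriminants of Wronskians of classical orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mixed three-term relation of Ismail, Jang, Kim, and Stanton is
extended from single orthogonal polynomials to Wronskians of any number
of consecutive ones, formed with a divided difference operator. The
extended relation is used to evaluate the generalized discriminant of
each such Wronskian as an explicit product. The formula applies to all
families in the Askey and \(q\)-Askey schemes. In order one it is the
formula of Ismail, Jang, Kim, and Stanton, and for Hermite polynomials
it is a theorem of Roberts. For Laguerre polynomials it evaluates a
discriminant whose factorization was conjectured by Clarkson and Dunning.
\end{abstract}

\maketitle
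\tableofcontents

\section{Introduction}
\label{sec:introduction}

It has been known since the work of Stieltjes and Hilbert that the
discriminants of the Hermite, Laguerre, and Jacobi polynomials are
products of simple factors; see \cite[Section~6.71]{Szego}. This fact
has been generalized in two directions. One replaces the derivative by
another operator, and the other replaces the polynomial by a determinant.

The first direction was opened by Ismail; see \cite[Section~6.4]{Ismail}.
Recently, Ismail, Jang, Kim, and Stanton \cite{IJKS} defined a
discriminant \(\disc(f;\A,\D)\) from the resultant of \(\A f\) and
\(\D f\), where \(\D\) is a divided difference operator and \(\A\) is its
averaging operator. Two orthogonal polynomial sequences \(\{f_n\}\) and
\(\{\wf_n\}\) form a \(\D\)-pair if \(\D f_n\) is a multiple of
\(\wf_{n-1}\) for all \(n\ge1\). Their main result
\cite[Theorem~4.5]{IJKS} characterizes \(\D\)-pairs by a mixed
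three-term relation. It implies that \(\disc(f_n;\A,\D)\) factors
throughout the Askey and \(q\)-Askey schemes \cite[Corollary~4.6]{IJKS}.

The second direction concerns the Wronskian of \(m\) consecutive
polynomials \(f_n,\dots,f_{n+m-1}\). These determinants were studied by
Karlin and Szeg\H{o} \cite{KS}, and they occur in rational solutions of
the Painlev\'e equations. Roberts \cite{Roberts} evaluated their
discriminants in the Hermite case. In the Laguerre case, Clarkson and
Dunning \cite[Conjecture~8.1]{CD} conjectured a product formula and
asked whether the method of Roberts could be adapted to prove it.
Almkvist \cite[Conjecture~2]{Almkvist} had conjectured a factorization
of the same kind for polynomials attached to the sixth Painlev\'e
equation. We know of no earlier proof of such a formula for all \(m\)
and \(n\) outside the Hermite case.

This paper joins the two directions. Let \(F_{m,n}\) be the monic
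Wronskian of \(f_n,\dots,f_{n+m-1}\) with respect to \(\D\). It has
degree \(mn\), and \(F_{1,n}=f_n\). We show that a \(\D\)-pair satisfies
a mixed three-term relation of every order \(m\), the case \(m=1\) being
equivalent to the relation in \cite{IJKS}. From it we deduce that
\[
  \disc(F_{m,n};\A,\D)
  =\frac{(-1)^{n\binom m2}}{\theta_{mn}}
  \prod_{j=1}^{m+n-1}
  \eta_j^{\,jH_j}\,\Pi_j^{\,E_j}\,e_{m+2n-j}^{\,E_j-2(mn-1)r_j}.
\]
Here \(\eta_j\) and \(\theta_j\) depend only on the operator, \(e_j\) and
\(\Pi_j\) are explicit monomials in the \(\eta\)'s and the recurrence
coefficients, and the integers \(r_j,H_j,E_j\) depend only on \(j,m,n\).
One formula thus covers all orders and all families, up to and
including the Askey--Wilson polynomials.

The idea of turning bilinear identities into recurrences for resultants
is taken from Roberts \cite{Roberts}. For a general \(\D\)-pair, the
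standard identities give five equations for six unknown resultants. The
mixed relation of order \(m\) supplies the sixth equation, and the
resulting system can be solved in closed form.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the
notation and shows that every \(\D\)-pair is a specialization of the
Askey--Wilson pair. Wronskians are introduced in
Section~\ref{sec:mixed}, where the mixed relation is proved in
Theorem~\ref{thm:mixed}. The product formula, Theorem~\ref{thm:disc}, is
proved in Section~\ref{sec:disc} and is applied to individual families
in Section~\ref{sec:app}.

\section{Preliminaries}
\label{sec:prelim}

In this section, we recall the operators and the discriminant of
\cite{IJKS}, and we describe the specialization argument used later.
All polynomials have complex coefficients.

\subsection{Divided difference operators}

Fix constants \(\rho,\kappa,\nu\), and define \(u=u(x)\) and \(v=v(x)\) by
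\begin{equation}\label{eq:Gamma}
  \Gamma(t,x):=t^2+x^2-2\rho tx-2\kappa(t+x)+\nu=(t-u)(t-v).
\end{equation}
The \emph{divided difference operator} and the \emph{averaging operator} are
\[
  \D f=\frac{f(u)-f(v)}{u-v},\qquad \A f=\frac{f(u)+f(v)}2 .
\]
The quotient is read as a polynomial in \(u\) and \(v\), so
\(\Gamma=(t-x)^2\) gives the derivative and the identity. We have
\(\A x=\rho x+\kappa\) and \(\D(fg)=\A f\,\D g+\D f\,\A g\).

Let \(\eta_j\) be the coefficient of \(x^{j-1}\) in \(\D x^j\), and let
\(\theta_j\) be the coefficient of \(x^j\) in \(\A x^j\). If
\(2\rho=q^{1/2}+q^{-1/2}\), then
\[
  \eta_j=\frac{q^{j/2}-q^{-j/2}}{q^{1/2}-q^{-1/2}},\qquad
  \theta_j=\frac{q^{j/2}+q^{-j/2}}2,
\]
with \(\eta_j=j\) and \(\theta_j=1\) when \(\rho=1\). As in \cite{IJKS},
we assume that \(\eta_j\ne0\) for all \(j\ge1\). Then
\(\theta_j=\eta_{2j}/(2\eta_j)\ne0\) as well. We write
\(\eta_j!=\eta_1\cdots\eta_j\). The following identities are elementary:
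\begin{equation}\label{eq:eta}
  \theta_i\eta_j-\eta_i\theta_j=\eta_{j-i},\qquad
  \theta_j+\rho\eta_j=\eta_{j+1},\qquad
  y_{i+j}=\eta_{j+1}y_i-\eta_jy_{i-1},
\end{equation}
where \(\{y_j\}\) is any solution of \(y_{j+1}=2\rho y_j-y_{j-1}\).

\begin{remark}\label{rem:normal}
  In \cite{IJKS} one has \(u+v=a_1x+a_0\) and \(uv=b_2x^2+b_1x+b_0\).
  If \(b_2\ne0\), the form \eqref{eq:Gamma} is only a normalization.
  Choose \(\alpha\) with \(b_2\alpha^2=1\) and \(a_1+2b_2\alpha\ne0\), and
  put \(\beta=-(a_0+b_1\alpha)/(a_1+2b_2\alpha)\). Then
  \(u(\alpha x+\beta)\) and \(v(\alpha x+\beta)\) satisfy
  \eqref{eq:Gamma}. This replaces \(\D f\) and \(\A f\) by their
  compositions with \(\alpha x+\beta\). It preserves \(\D\)-pairs, up to
  an affine change of variable in the second sequence, and it multiplies
  the discriminant of a polynomial of degree \(N\) by
  \(\alpha^{N(N-2)}\). Every forward shift operator in the Askey and
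  \(q\)-Askey schemes has \(b_2\ne0\). Only the forward difference and
  the \(q\)-difference operators need normalizing, and they become the
  pairs \((u,v)=(x+\frac12,x-\frac12)\) and \((q^{1/2}x,q^{-1/2}x)\).
\end{remark}

Suppose that \(\rho\ne\pm1\) and \(\Gamma(x_0,x_0)\ne0\), where
\(x_0=\kappa/(1-\rho)\). Choose \(x_1\) with
\(x_1^2(\rho^2-1)=\Gamma(x_0,x_0)\), and put
\(x(s)=x_0+x_1(q^s+q^{-s})/2\). At \(x=x(s)\) we may then take
\begin{equation}\label{eq:lattice}
  u=x(s+\tfrac12),\qquad v=x(s-\tfrac12),\qquad\text{and we have}\qquad
  x(s+\tfrac j2)-x(s-\tfrac j2)=\eta_j(u-v).
\end{equation}
We call this the \emph{lattice case}. It holds for a dense set of
triples \((\rho,\kappa,\nu)\).

\subsection{Resultants and discriminants}

We use the resultant
\(\res(P,Q)=\lc(P)^{\deg Q}\prod_{P(\xi)=0}Q(\xi)\), where \(\lc\) is the
leading coefficient and zeros are counted with multiplicity.

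\begin{defn}[\cite{IJKS}]
  The \emph{discriminant} of a monic polynomial \(F\) of degree \(N\ge1\)
  with respect to \((\A,\D)\) is
  \[
    \disc(F;\A,\D)=(-1)^{\binom N2}\theta_N^{-1}\res(\A F,\D F).
  \]
\end{defn}

For the derivative this is the ordinary discriminant \(\disc(F)\). Define
\[
  \N F=F(u)F(v),\qquad
  \{F,G\}=\A F\,\D G-\D F\,\A G=\frac{F(v)G(u)-F(u)G(v)}{u-v}.
\]
If \(F\) and \(G\) are monic of degrees \(i<j\), then by \eqref{eq:eta}
the polynomial \(\{F,G\}\) has degree \(i+j-1\) and leading coefficient
\(\eta_{j-i}\). If \(F\) is monic, then so is
\(\N F=\prod_{F(\alpha)=0}\Gamma(\alpha,x)\). In this case we write
\[
  \langle F,H\rangle=\res(\N F,H)=\prod_{\N F(\xi)=0}H(\xi).
\]
This is multiplicative in \(H\) and depends only on \(H\) modulo \(\N F\).
For a constant \(c\) we have \(\langle F,c\rangle=c^{2\deg F}\).

\begin{lem}\label{lem:res}
  Let \(F\) and \(G\) be monic with \(\deg F\ge1\). Then
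  \[
    \langle F,G\rangle=\langle G,F\rangle,\qquad
    \langle F,\D F\rangle=\res(\A F,\D F)^2,\qquad
    \langle F,\pm\{F,G\}\rangle=\langle F,\D F\rangle\res(F,G)^2 .
  \]
\end{lem}

\begin{proof}
  We have \(\langle F,G\rangle=\prod\Gamma(\alpha,\beta)\), where
  \(\alpha\) and \(\beta\) run over the zeros of \(F\) and \(G\). The first
  identity follows since \(\Gamma\) is symmetric. The polynomials
  \(\N F=(\A F)^2-\frac14(u-v)^2(\D F)^2\) and \((\A F)^2\) have the same
  degree and agree at the zeros of \(\D F\), which gives the second.
  For the third, note that
  \[
    \{F,G\}=F(u)\,\D G-G(u)\,\D F=F(v)\,\D G-G(v)\,\D F .
  \]
  If \(F(\alpha)=0\) and \(\Gamma(\alpha,\xi)=0\), then \(\alpha\) is
  \(u(\xi)\) or \(v(\xi)\), and hence
  \(\{F,G\}(\xi)=-G(\alpha)\,(\D F)(\xi)\). Now multiply over the two
  values of \(\xi\) belonging to each \(\alpha\), and over all \(\alpha\).
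\end{proof}

\subsection{\texorpdfstring{\(\D\)}{D}-pairs}

We write \(\{f_n\}=\OPS(\{b_n\},\{\lambda_n\})\) for the infinite monic
orthogonal polynomial sequence (OPS) with
\(f_{n+1}=(x-b_n)f_n-\lambda_nf_{n-1}\), where \(f_{-1}=0\), \(f_0=1\), and
\(\lambda_n\ne0\) for \(n\ge1\). Applying \(\D\) to this recurrence gives
\begin{equation}\label{eq:Drec}
  \D f_{n+1}=\A f_n+(\rho x+\kappa-b_n)\D f_n-\lambda_n\D f_{n-1}.
\end{equation}

\begin{defn}[\cite{IJKS}]
  The sequences \(\{f_n\}=\OPS(\{b_n\},\{\lambda_n\})\) and
  \(\{\wf_n\}=\OPS(\{\widetilde b_n\},\{\wl_n\})\) form a
  \emph{\(\D\)-pair} if \(\D f_n=\eta_n\wf_{n-1}\) for all \(n\ge1\).
\end{defn}

For a \(\D\)-pair, \eqref{eq:Drec} and the recurrence for \(\wf_n\) give
the mixed three-term relation of \cite[Theorem~4.5]{IJKS}. It can be
written as
\begin{align}
  \label{eq:IJKS}
  \A f_n&=(\theta_nx+{*})\wf_{n-1}-B_n\wf_{n-2},
  \qquad B_n=\eta_{n+1}\wl_{n-1}-\eta_{n-1}\lambda_n,\\
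  \label{eq:IJKS2}
  \A f_n&=\theta_n\wf_n+{*}\,\wf_{n-1}
  +(\eta_{n-1}\lambda_n-\rho\eta_n\wl_{n-1})\wf_{n-2},
\end{align}
where \(\wl_0=0\) and each \(*\) is a constant that we do not need.
To a \(\D\)-pair we attach the nonzero numbers
\begin{equation}\label{eq:ePi}
  e_{j+1}=\eta_j\frac{\wl_1\cdots\wl_{j-1}}{\lambda_1\cdots\lambda_j}
  \quad(j\ge1),\qquad
  \Pi_1=\lambda_1e_2^2e_3,\qquad
  \Pi_j=\frac{\lambda_je_{2j-1}e_{2j}^2e_{2j+1}}{\eta_je_j}\quad(j\ge2).
\end{equation}

We next place all \(\D\)-pairs in one irreducible family. The two
lemmas below are versions of known facts about classical orthogonal
polynomials on lattices; see \cite{CMP,KJ}. We prove them in the form
that we need.

Let \(\pp=(\rho,\kappa,\nu,\phi,\psi)\in\mathbb C^8\), where
\(\phi=\phi_2x^2+\phi_1x+\phi_0\) and \(\psi=\psi_1x+\psi_0\). Define
\(e_j\) for \(j\in\mathbb Z\) by \(e_{j+2}=\phi_2\eta_j+\psi_1\theta_j\).
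We call \(\pp\) \emph{admissible} if \(\eta_je_{j+1}\ne0\) for all
\(j\ge1\). The operator
\[
  L=\phi\,\D^2+\psi\,\A\D
\]
is triangular on the monomials, with diagonal entries \(\eta_ne_{n+1}\), and
\[
  \eta_ne_{n+1}-\eta_je_{j+1}=\eta_{n-j}\,e_{n+j+1}.
\]
Hence, at an admissible point, \(L\) has a unique monic eigenfunction
\(f_n\) of each degree \(n\). Its coefficients are rational functions of
\(\pp\) that are regular at every admissible point. The same is true of
\(\lambda_n\), regarded as a polynomial in the coefficients of \(f_n\) and
\(f_{n+1}\), and therefore of \(\Pi_j\), defined from \(\lambda_j\) and the
\(e\)'s as in \eqref{eq:ePi}.

\begin{lem}\label{lem:point}
  For every \(\D\)-pair there is an admissible point \(\pp\) that gives
  the same polynomials \(f_n\) and the same numbers \(e_j\), \(j\ge2\).
\end{lem}

\begin{proof}
  Let \(\LL\) and \(\widetilde\LL\) be the linear functionals of the two
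  sequences, with \(\LL(1)=\widetilde\LL(1)=1\). Define an operator \(T\)
  by \(T\wf_{n-1}=e_{n+1}f_n\), with \(e_{n+1}\) as in \eqref{eq:ePi}.
  Checking on the two orthogonal bases, we see that
  \(\widetilde\LL(r\,\D p)=\LL(p\,Tr)\) for all polynomials \(p\) and \(r\).

  Write \(\Gamma(t,x)=\sum\gamma_{ij}t^ix^j\), and consider the operators
  \(S\) such that
  \begin{equation}\label{eq:first}
    \sum_{i,j}\gamma_{ij}\,x^jS(x^ip)=0\qquad\text{for all polynomials }p.
  \end{equation}
  Such an operator is determined by \(S1\) and \(Sx\), because \(\Gamma\)
  is monic and quadratic in \(t\). By \eqref{eq:Gamma}, both \(\A\) and
  \(\D\) satisfy \eqref{eq:first}. Thus, for all \(p\) and \(r\),
  \[
    0=\sum\gamma_{ij}\,\widetilde\LL\bigl(x^jr\,\D(x^ip)\bigr)
     =\LL\Bigl(p\sum\gamma_{ij}\,x^iT(x^jr)\Bigr).
  \]
  Since \(\gamma_{ij}=\gamma_{ji}\), the operator \(T\) satisfies
  \eqref{eq:first} too. Hence \(T=\phi\D+\psi\A\), where \(\psi=T1\) and
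  \(\phi=Tx-(\rho x+\kappa)\psi\). The leading coefficient of \(T\wf_j\)
  shows that \(e_{j+2}=\phi_2\eta_j+\psi_1\theta_j\) for \(j\ge0\), so the
  point is admissible. Finally, \(Lf_n=T\D f_n=\eta_ne_{n+1}f_n\).
\end{proof}

\begin{lem}\label{lem:generic}
  There is a dense set of admissible points, which we call
  \emph{generic}, with the following property. There are monic OPS
  \(\{f_n^{(k)}\}\), \(k\in\mathbb Z\), such that \(f_n^{(0)}=f_n\) and
  \(\{f^{(k)}_n\}\) and \(\{f^{(k+1)}_n\}\) form a \(\D\)-pair for each
  \(k\). Their recurrence coefficients satisfy
  \begin{equation}\label{eq:lambdak}
    \lambda_n^{(k)}=\eta_n\,e_{n+2k}\,\Lambda_{n+k},\qquad
    \Lambda_j=\frac{\Pi_j}{e_{2j-1}e_{2j}^2e_{2j+1}},
  \end{equation}
  where \(\Pi_j\) is suitably extended to \(j\le0\), and all \(e_j\) and
  \(\Pi_j\) are nonzero.
\end{lem}

\begin{proof}
  We may work in the lattice case. An affine change of variable
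  multiplies all \(\lambda^{(k)}_n\) by one constant, so we may assume
  that \(x=(z+z^{-1})/2\) with \(z=q^s\). Put \(w=(u-v)/2\), a nonzero
  multiple of \(z-z^{-1}\). Regarding \(p\) as a function of \(z\), we have
  \[
    Lp=A(z)\bigl(p(qz)-p(z)\bigr)+A(z^{-1})\bigl(p(z/q)-p(z)\bigr),\qquad
    A(z)=\frac{\phi+w\psi}{4w(z)w(q^{1/2}z)} .
  \]
  The map \((\phi,\psi)\mapsto z^2(\phi+w\psi)\) is a linear isomorphism
  onto the polynomials in \(z\) of degree at most \(4\). So, outside a
  proper algebraic subset, \(A(z)\) is a nonzero multiple of
  \[
    \frac{(1-az)(1-bz)(1-cz)(1-dz)}{(1-z^2)(1-qz^2)} .
  \]
  Then \(L\) is a multiple of the Askey--Wilson \(q\)-difference operator,
  and \(f_n\) is the monic Askey--Wilson polynomial
  \cite[Section~14.1]{KLS}. Comparing eigenvalues shows that \(e_j\) is
  proportional to \(q^{1-j/2}(1-abcdq^{j-2})\).

  Let \(f_n^{(k)}\) be the monic Askey--Wilson polynomial with parameters
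  \(q^{k/2}(a,b,c,d)\). The forward shift relation is
  \(\D f_n^{(k)}=\eta_nf_{n-1}^{(k+1)}\), and with \(j=n+k\) we have
  \[
    \lambda_n^{(k)}=
    \frac{(1-q^n)(1-abcdq^{n+2k-2})\prod_{y}(1-yq^{j-1})}
    {4(1-abcdq^{2j-3})(1-abcdq^{2j-2})^2(1-abcdq^{2j-1})},
  \]
  where \(y\) runs over \(ab,ac,ad,bc,bd,cd\); see
  \cite[Section~14.1]{KLS}. This has the form \eqref{eq:lambdak}, with
  \(\Pi_j\) proportional to \(q^{-3j}\prod_y(1-yq^{j-1})\). Requiring all
  these factors to be nonzero removes only countably many proper
  algebraic subsets, and the remaining points are dense.
\end{proof}

By these lemmas, an identity between rational functions of \(\pp\) that
are regular at the admissible points holds for all \(\D\)-pairs once it
holds at the generic points.

\section{Wronskians and mixed three-term relations}
\label{sec:mixed}

In this section, we define Wronskians with respect to \(\D\) and prove
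four bilinear identities for them. The last one extends
\eqref{eq:IJKS} to every order.

\subsection{Wronskians}

For the Askey--Wilson operator, determinants of the following kind
appear in \cite{OS,TK}.

\begin{defn}\label{def:W}
  The \emph{Wronskian} of polynomials \(p_1,\dots,p_m\) is
  \[
    \W(p_1,\dots,p_m)=
    \frac{\det\bigl(\A^{m-i}\D^{i-1}p_j\bigr)_{i,j=1}^m}
    {\eta_1!\,\eta_2!\cdots\eta_{m-1}!},
  \]
  and the empty Wronskian is \(1\). For a sequence \(\{f_n\}\) of monic
  polynomials with \(\deg f_n=n\), we write
  \[
    F_{m,n}=\W(f_n,f_{n+1},\dots,f_{n+m-1})\qquad(m,n\ge0).
  \]
  The Wronskians of \(\{\wf_n\}\), \(\{\widehat f_n\}\), and
  \(\{f_n^{(k)}\}\) are denoted by \(\wF_{m,n}\), \(\widehat F_{m,n}\), and
  \(F^{(k)}_{m,n}\).
\end{defn}

Expanding along the first column gives
\begin{equation}\label{eq:W1}
  \W(1,p_1,\dots,p_m)=\W(\D p_1,\dots,\D p_m)/\eta_m! .
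\end{equation}
In the lattice case, the value of \(\A^{m-i}\D^{i-1}p\) at \(x(s)\) is a
linear combination, with coefficients independent of \(p\), of the values
of \(p\) at the nodes \(z_l=x(s+l-\frac{m+1}2)\), \(1\le l\le m\). Since
\(\W(1,x,\dots,x^{m-1})=1\), it follows that
\begin{equation}\label{eq:cas}
  \W(p_1,\dots,p_m)(x(s))=
  \frac{\det(p_j(z_i))_{i,j=1}^m}{\prod_{i<j}(z_j-z_i)} .
\end{equation}
For \(F_{m,n}\), the right-hand side is a polynomial in \(z_1,\dots,z_m\)
whose top homogeneous part is \((z_1\cdots z_m)^n\). Letting
\(q^s\to\infty\), we find that \(F_{m,n}\) is monic of degree \(mn\). This
extends from the lattice case to all \(\Gamma\) by continuity. In
particular, \(F_{m,0}=F_{0,n}=1\).

The identities in the next two lemmas also depend continuously on
\(\rho,\kappa,\nu\), so it suffices to prove them in the lattice case. In
both proofs we fix \(s\) so that the points
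\[
  y_i=x(s+i-\tfrac m2),\qquad i\in\tfrac12\mathbb Z,
\]
are distinct. At \(x(s)\), Wronskians of orders \(m-1\), \(m\), and \(m+1\)
use the nodes \(y_1,\dots,y_{m-1}\), the nodes \(y_{1/2},\dots,y_{m-1/2}\),
and the nodes \(y_0,\dots,y_m\), respectively. A Wronskian of order \(m\)
uses \(y_1,\dots,y_m\) at \(u\) and \(y_0,\dots,y_{m-1}\) at \(v\).

The first lemma is standard; compare \cite[Section~3.1]{OS}.

\begin{lem}\label{lem:jacobi}
  Let \(K\) be a list of \(m-1\) polynomials. For all polynomials \(p\)
  and \(r\),
  \[
    \{\W(K,p),\W(K,r)\}=\eta_m\W(K,p,r)\W(K).
  \]
\end{lem}

\begin{proof}
  Apply the Desnanot--Jacobi identity to the matrix of values of
  \(K,p,r\) at \(y_0,\dots,y_m\), using the first and last rows and the
  last two columns. After division by the Vandermonde products in
  \eqref{eq:cas}, it reads
  \[
    (y_m-y_0)\W(K,p,r)\W(K)=(u-v)\{\W(K,p),\W(K,r)\}.
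  \]
  By \eqref{eq:lattice}, we have \(y_m-y_0=\eta_m(u-v)\).
\end{proof}

The second lemma is the source of the mixed relation.

\begin{lem}\label{lem:key}
  Let \(P_1,\dots,P_m\) be polynomials, and put \(p_j=\D P_j\) and
  \(V=\W(p_1,\dots,p_m)\). Let
  \(c_j=(-1)^{m-j}\W(p_1,\dots,p_{j-1},p_{j+1},\dots,p_m)\). Then
  \begin{align}
    \label{eq:keyX}
    \sum_{j=1}^mc_j\W(p_1,\dots,p_m,xp_j)&=\N V,\\
    \label{eq:keyA}
    \eta_m\sum_{j=1}^mc_j\W(p_1,\dots,p_m,\A P_j)
    &=\theta_m\,\N V-\W(P_1,\dots,P_m)\W(\D p_1,\dots,\D p_m).
  \end{align}
\end{lem}

\begin{proof}
  Evaluate all Wronskians at \(x(s)\), so that the \(c_j\) are numbers.
  Put \(G=\sum c_jP_j\) and \(g=\D G=\sum c_jp_j\), and let
  \(\Phi(H)=\W(p_1,\dots,p_m,H)\). By \eqref{eq:cas}, the value \(g(t)\)
  is the determinant of the values of the \(p_j\) at
  \(y_1,\dots,y_{m-1},t\), divided by the Vandermonde product of
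  \(y_1,\dots,y_{m-1}\). Hence \(g\) vanishes at \(y_1,\dots,y_{m-1}\), and
  \[
    g(y_m)=V(u)\prod_{i=1}^{m-1}(y_m-y_i),\qquad
    g(y_0)=V(v)\prod_{i=1}^{m-1}(y_0-y_i).
  \]
  Suppose that \(H\) vanishes at \(y_1,\dots,y_{m-1}\), and that
  \(H(y_0)=\ell_0\,g(y_0)\) and \(H(y_m)=\ell_m\,g(y_m)\). Expanding
  \(\Phi(H)\) along its last column gives
  \begin{equation}\label{eq:Phi}
    \Phi(H)=\frac{H(y_m)V(v)}{\prod_{i=0}^{m-1}(y_m-y_i)}
    +\frac{H(y_0)V(u)}{\prod_{i=1}^{m}(y_0-y_i)}
    =\frac{\ell_m-\ell_0}{y_m-y_0}\,\N V .
  \end{equation}
  Taking \(H=xg\) proves \eqref{eq:keyX}.

  We have \(G(y_{i+1/2})-G(y_{i-1/2})=(y_{i+1/2}-y_{i-1/2})\,g(y_i)\).
  Thus \(G\) takes a single value \(\gamma\) at
  \(y_{1/2},\dots,y_{m-1/2}\), and \eqref{eq:Phi} applies to
  \(H=\A G-\gamma\) with
  \[
    \ell_m=\tfrac12(y_{m+1/2}-y_{m-1/2}),\qquad
    \ell_0=-\tfrac12(y_{1/2}-y_{-1/2}).
  \]
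  By \eqref{eq:lattice},
  \(\ell_m-\ell_0=\frac12(\eta_{m+1}-\eta_{m-1})(u-v)=\theta_m(u-v)\).
  Therefore
  \begin{equation}\label{eq:PhiA}
    \eta_m\Phi(\A G)=\theta_m\,\N V+\eta_m\gamma\,\Phi(1).
  \end{equation}
  To find \(\gamma\), use \eqref{eq:W1} to write
  \[
    c_j=(-1)^{m-j}\eta_{m-1}!\,
    \W(1,P_1,\dots,P_{j-1},P_{j+1},\dots,P_m).
  \]
  The determinant of the values of \(1,P_1,\dots,P_m\) at
  \(y_{1/2},y_{1/2},y_{3/2},\dots,y_{m-1/2}\) is zero. Expanding it along
  the first row gives
  \(\gamma=(-1)^{m+1}\eta_{m-1}!\,\W(P_1,\dots,P_m)\). Also,
  \(\Phi(1)=(-1)^m\W(\D p_1,\dots,\D p_m)/\eta_m!\) by \eqref{eq:W1}.
  Substituting these into \eqref{eq:PhiA} proves \eqref{eq:keyA}.
\end{proof}

The following identities are of well-known types. The second is the
discrete Toda equation, and for \(m=1\) it is the recursive form of the
Christoffel--Darboux formula.

\begin{prop}\label{prop:bilinear}
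  For \(\{f_n\}=\OPS(\{b_n\},\{\lambda_n\})\), we have
  \begin{align}
    \label{eq:A}
    \{F_{m,n},F_{m,n+1}\}&=\eta_mF_{m+1,n}F_{m-1,n+1}
    &&(m\ge1,\ n\ge0),\\
    \label{eq:C}
    F_{m+1,n}F_{m-1,n}&=\N F_{m,n}+\lambda_nF_{m+1,n-1}F_{m-1,n+1}
    &&(m,n\ge1).
  \end{align}
  If \(\{f_n\}\) and \(\{\wf_n\}\) form a \(\D\)-pair, then also
  \begin{equation}\label{eq:B}
    \{\wF_{m,n},F_{m+1,n}\}=\eta_n\wF_{m+1,n-1}F_{m,n+1}
    \qquad(m\ge0,\ n\ge1).
  \end{equation}
\end{prop}

\begin{proof}
  For \eqref{eq:A}, apply Lemma~\ref{lem:jacobi} with
  \(K=(f_{n+1},\dots,f_{n+m-1})\), \(p=f_n\), and \(r=f_{n+m}\). For
  \eqref{eq:B}, apply it with \(K=(f_{n+1},\dots,f_{n+m})\), \(p=1\), and
  \(r=f_n\), and note that \eqref{eq:W1} gives
  \[
    \W(1,K)=\frac{\eta_{n+1}\cdots\eta_{n+m}}{\eta_m!}\wF_{m,n},\qquad
    \W(1,f_n,K)=\frac{\eta_n\cdots\eta_{n+m}}{\eta_{m+1}!}\wF_{m+1,n-1}.
  \]
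  For \eqref{eq:C}, take \(p_j=f_{n+j-1}\) in \eqref{eq:keyX} and expand
  \(xp_j\) by the three-term recurrence. Only the term \(f_{n+m}\) of
  \(xp_m\) and the term \(\lambda_nf_{n-1}\) of \(xp_1\) contribute, and
  \begin{equation}\label{eq:ends}
    c_m\W(p_1,\dots,p_m,f_{n+m})=F_{m+1,n}F_{m-1,n},\qquad
    c_1\W(p_1,\dots,p_m,f_{n-1})=-F_{m+1,n-1}F_{m-1,n+1}. \qedhere
  \end{equation}
\end{proof}

\subsection{Mixed three-term relations of higher order}

We can now state the first of our two main results.

\begin{thm}[Main Result I]\label{thm:mixed}
  Let \(\{f_n\}=\OPS(\{b_n\},\{\lambda_n\})\) and
  \(\{\wf_n\}=\OPS(\{\widetilde b_n\},\{\wl_n\})\). Put
  \(\widehat f_n=\D\wf_{n+1}/\eta_{n+1}\) and
  \[
    B_{m,n}=\eta_m\left(\frac{\eta_{m+n+1}}{\eta_n}\,\wl_n
    -\frac{\eta_{m+n}}{\eta_{n+1}}\,\lambda_{n+1}\right).
  \]
  Then \(\{f_n\}\) and \(\{\wf_n\}\) form a \(\D\)-pair if and only if,
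  for all \(m,n\ge1\),
  \begin{equation}\label{eq:mixed}
    F_{m,n+1}\widehat F_{m,n-1}
    =\N\wF_{m,n}-B_{m,n}\wF_{m+1,n-1}\wF_{m-1,n+1}.
  \end{equation}
  For the ``if'' part, it suffices that \eqref{eq:mixed} hold for \(m=1\).
\end{thm}

\begin{proof}
  Suppose that the sequences form a \(\D\)-pair. We apply
  \eqref{eq:keyA} with \(P_j=f_{n+j}/\eta_{n+j}\), so that
  \(p_j=\wf_{n+j-1}\), \(V=\wF_{m,n}\), and
  \[
    \W(P_1,\dots,P_m)\W(\D p_1,\dots,\D p_m)
    =\frac{\eta_n}{\eta_{m+n}}F_{m,n+1}\widehat F_{m,n-1}.
  \]
  Expand \(\A P_j\) by \eqref{eq:IJKS2}. Only the term in \(\wf_{n+m}\)
  of \(\A P_m\) and the term in \(\wf_{n-1}\) of \(\A P_1\) contribute.
  Write \(J=\wF_{m+1,n-1}\wF_{m-1,n+1}\). Using \eqref{eq:ends} and
  \eqref{eq:C} for the sequence \(\{\wf_n\}\), we obtain
  \[
    \frac{\eta_m\theta_{m+n}}{\eta_{m+n}}\bigl(\N V+\wl_nJ\bigr)
    -\eta_m\left(\frac{\eta_n\lambda_{n+1}}{\eta_{n+1}}-\rho\wl_n\right)J
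    =\theta_m\,\N V-\frac{\eta_n}{\eta_{m+n}}F_{m,n+1}\widehat F_{m,n-1}.
  \]
  By \eqref{eq:eta}, we have
  \(\theta_m\eta_{m+n}-\eta_m\theta_{m+n}=\eta_n\) and
  \(\theta_{m+n}+\rho\eta_{m+n}=\eta_{m+n+1}\). This gives \eqref{eq:mixed}.

  Conversely, suppose that \eqref{eq:mixed} holds for \(m=1\). With
  \(B_n\) as in \eqref{eq:IJKS}, we have \(\eta_nB_{1,n}=B_{n+1}\). By
  \eqref{eq:A}, the assumption therefore says that
  \[
    f_{n+1}\D\wf_n=\eta_n\,\N\wf_n+B_{n+1}\{\wf_n,\wf_{n-1}\}
    \qquad(n\ge1).
  \]
  Let \(G\) be any polynomial with \(\D G=\eta_{n+1}\wf_n\), and put
  \(R=\A G-\theta_{n+1}x\wf_n+B_{n+1}\wf_{n-1}\). Then \(\deg R\le n\).
  Lemma~\ref{lem:key} with \(m=1\) gives \(\{\wf_n,x\wf_n\}=\N\wf_n\) and
  \(\{\wf_n,\A G\}=\rho\eta_{n+1}\N\wf_n-G\,\D\wf_n\). Since
  \(\rho\eta_{n+1}-\theta_{n+1}=\eta_n\), the assumption is equivalent to
  \begin{equation}\label{eq:converse}
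    (f_{n+1}-G)\,\D\wf_n=\{\wf_n,R\}.
  \end{equation}
  The right-hand side has degree at most \(2n-2\), and it vanishes if and
  only if \(R\) is a constant multiple of \(\wf_n\).

  We prove by induction on \(n\) that \(\D f_j=\eta_j\wf_{j-1}\) for
  \(j\le n\) and that \eqref{eq:IJKS} holds for \(n\). This is clear for
  \(n=1\). If it is true for \(n\), then \eqref{eq:Drec} gives
  \[
    \D f_{n+1}=(\eta_{n+1}x+{*})\wf_{n-1}-\eta_{n+1}\wl_{n-1}\wf_{n-2}
    =\eta_{n+1}\wf_n+\varepsilon\wf_{n-1}
  \]
  for some constant \(\varepsilon\). Take
  \(G=f_{n+1}-\varepsilon f_n/\eta_n\) in \eqref{eq:converse}. If
  \(\varepsilon\ne0\), the left-hand side has degree \(2n-1\), which is
  impossible. Hence \(\varepsilon=0\), \(G=f_{n+1}\), and \(R\) is a
  constant multiple of \(\wf_n\). This is the statement for \(n+1\).
\end{proof}

\begin{remark}
  By \eqref{eq:converse}, the case \(m=1\) of \eqref{eq:mixed} is
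  \eqref{eq:IJKS} with the constant \(*\) eliminated. The resemblance
  between \eqref{eq:C} and \eqref{eq:mixed} reflects the duality that
  exchanges \(m\) and \(n\) in Casorati determinants of classical
  polynomials \cite{Duran,OS}. This duality suggested the form of
  \eqref{eq:mixed}, but we do not use it. For Laguerre polynomials,
  closely related identities are given in \cite[Section~3]{CD}.
\end{remark}

\section{Resultants and discriminants of Wronskians}
\label{sec:disc}

In this section, we evaluate \(\disc(F_{m,n};\A,\D)\). The bilinear
identities give a linear system for six families of resultants, and we
solve this system with generating functions.

\subsection{The product formula}

Write \(y_+=\max(y,0)\). For \(m,n\ge1\) and \(1\le j\le m+n-1\), define
\begin{equation}\label{eq:exponents}
  r_j=\min(j,m,n,m+n-j),\qquad
  H_j=r_j^2-2(m-j)_+(n-j)_+,\qquad
  E_j=|m-j|\,r_j^2+\tfrac23(r_j^3-r_j).
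\end{equation}
Consider the cells \((a,b)\) with \(1\le a\le m\) and \(1\le b\le n\). The
diagonal \(m-a+b=j\) has \(r_j\) cells, with \(\{a,b\}=\{i,i+|m-j|\}\) for
\(1\le i\le r_j\). Summing over \(i\) shows that
\begin{equation}\label{eq:Ecells}
  E_j=\sum_{m-a+b=j}(2ab-a-b).
\end{equation}
In particular, \(\sum_jr_j=mn\) and \(\sum_jE_j=\binom{mn}2\).

\begin{thm}[Main Result II]\label{thm:disc}
  Suppose that \(\{f_n\}\) and \(\{\wf_n\}\) form a \(\D\)-pair, and let
  \(e_j\) and \(\Pi_j\) be given by \eqref{eq:ePi}. Then, for all
  \(m,n\ge1\),
  \begin{equation}\label{eq:disc}
    \disc(F_{m,n};\A,\D)
    =\frac{(-1)^{n\binom m2}}{\theta_{mn}}
    \prod_{j=1}^{m+n-1}
    \eta_j^{\,jH_j}\,\Pi_j^{\,E_j}\,e_{m+2n-j}^{\,E_j-2(mn-1)r_j}.
  \end{equation}
\end{thm}

For \(m=1\) we have \(r_j=H_j=1\) and \(E_j=j-1\), and \eqref{eq:disc} is
the evaluation in \cite[Corollary~4.6]{IJKS}, expressed through \(e_j\)
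and \(\Pi_j\). Since no factor in \eqref{eq:disc} vanishes, the theorem
has the following consequence.

\begin{cor}
  For every \(\D\)-pair and all \(m,n\ge1\), the polynomials
  \(\A F_{m,n}\) and \(\D F_{m,n}\) have no common zero. In particular, if
  \(\D\) is the derivative, then all zeros of \(F_{m,n}\) are simple.
\end{cor}

The rest of this section proves Theorem~\ref{thm:disc}. Until
Section~\ref{sec:sign}, we work at a generic point in the sense of
Lemma~\ref{lem:generic}.

\subsection{A system of resultants}

We define six functions of \((m,n,k)\in\mathbb Z^3\). For \(m,n\ge1\), put
\(F=F^{(k)}_{m,n}\) and
\begin{align*}
  \sD&=\langle F,\D F\rangle,&
  \sP&=\res\bigl(F,F^{(k)}_{m,n+1}\bigr)^2,&
  \sQ&=\bigl\langle F,F^{(k)}_{m+1,n}\bigr\rangle,\\
  \sS&=\bigl\langle F^{(k)}_{m,n+1},F^{(k)}_{m+1,n}\bigr\rangle,&
  \sP^*&=\res\bigl(F,F^{(k-1)}_{m+1,n}\bigr)^2,&
  \sQ^*&=\bigl\langle F,F^{(k-1)}_{m,n+1}\bigr\rangle .
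\end{align*}
If \(m\le0\) or \(n\le0\), all six are defined to be \(1\). When \(m=0\) or
\(n=0\), this agrees with the displayed formulas, because
\(F^{(k)}_{0,n}=F^{(k)}_{m,0}=1\). For \(c=c(m,n,k)\), let \([c]\) be the
function equal to \(c^{2mn}\) if \(m,n\ge1\) and to \(1\) otherwise. Define
shift operators by
\[
  (Xg)(m,n,k)=g(m-1,n,k),\qquad (Yg)(m,n,k)=g(m,n-1,k),\qquad
  (Zg)(m,n,k)=g(m,n,k+1).
\]

\begin{lem}\label{lem:system}
  Let \(\sL=[\eta_ne_{n+2k}\Lambda_{n+k}]\) and
  \(\sL^*=[\eta_me_{m+2n+2k}\Lambda_{n+k}]\). Then
  \begin{align*}
    \textup{(a)}\quad&\sD\cdot\sP=[\eta_m]\cdot\sQ\cdot X\sS,&
    \textup{(b)}\quad&\sD\cdot Y\sP=[\eta_m]\cdot X\sQ\cdot Y\sS,\\
    \textup{(c)}\quad&\sD\cdot\sP^*=[\eta_n]\cdot\sQ^*\cdot Y\sS,&
    \textup{(d)}\quad&\sD\cdot XZ\sP^*=[\eta_n]\cdot YZ\sQ^*\cdot X\sS,\\
    \textup{(e)}\quad&\sQ\cdot X\sQ=\sL\cdot X\sS\cdot Y\sS,&
    \textup{(f)}\quad&\sQ^*\cdot YZ\sQ^*=\sL^*\cdot X\sS\cdot Y\sS .
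  \end{align*}
  Moreover, none of the six functions takes the value \(0\).
\end{lem}

\begin{proof}
  If \(m\le0\) or \(n\le0\), all factors are \(1\). Let \(m,n\ge1\) and
  \(F=F^{(k)}_{m,n}\). By \eqref{eq:A}, \eqref{eq:B}, \eqref{eq:C}, and
  \eqref{eq:mixed}, we have
  \begin{align*}
    \{F,F^{(k)}_{m,n+1}\}&=\eta_mF^{(k)}_{m+1,n}F^{(k)}_{m-1,n+1},&
    \{F^{(k)}_{m,n-1},F\}&=\eta_mF^{(k)}_{m-1,n}F^{(k)}_{m+1,n-1},\\
    \{F,F^{(k-1)}_{m+1,n}\}&=\eta_nF^{(k-1)}_{m,n+1}F^{(k)}_{m+1,n-1},&
    \{F^{(k+1)}_{m-1,n},F\}&=\eta_nF^{(k+1)}_{m,n-1}F^{(k)}_{m-1,n+1},\\
    F^{(k)}_{m+1,n}F^{(k)}_{m-1,n}
    &\equiv\lambda_n^{(k)}F^{(k)}_{m-1,n+1}F^{(k)}_{m+1,n-1},&
    F^{(k-1)}_{m,n+1}F^{(k+1)}_{m,n-1}
    &\equiv-B\,F^{(k)}_{m-1,n+1}F^{(k)}_{m+1,n-1}.
  \end{align*}
  The congruences are modulo \(\N F\), and \(B\) is the constant
  \(B_{m,n}\) of the pair \(\{f_n^{(k-1)}\}\), \(\{f_n^{(k)}\}\). By
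  \eqref{eq:lambdak} and \eqref{eq:eta},
  \[
    B=\eta_m\Lambda_{n+k}
    \bigl(\eta_{m+n+1}e_{n+2k}-\eta_{m+n}e_{n+2k-1}\bigr)
    =\eta_m\Lambda_{n+k}\,e_{m+2n+2k}.
  \]
  Applying \(\langle F,\,\cdot\,\rangle\) to the six relations and using
  Lemma~\ref{lem:res} gives (a)--(f).

  We show that \(\sD,\sP,\sP^*,\sQ,\sQ^*\), and \(Y\sS\) are nonzero at
  \((m,n,k)\) for all \(k\), by induction on \(m\) and, for fixed \(m\), on
  \(n\). The induction hypotheses say that \(X\sS\), \(X\sQ\),
  \(XZ\sP^*\), \(Y\sP\), and \(YZ\sQ^*\) are nonzero at \((m,n,k)\). Then
  (d) gives \(\sD\ne0\), and (b) gives \(Y\sS\ne0\). Next, (e) and (f) give
  \(\sQ,\sQ^*\ne0\). Finally, (a) and (c) give \(\sP,\sP^*\ne0\).
\end{proof}

\subsection{Solving the system}

Consider the group of functions \(\mathbb Z^3\to\mathbb C^\times\) that
equal \(1\) unless \(m,n\ge1\). In this subsection we write it
\emph{additively}. Power series in \(X\) and \(Y\) with coefficients in
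\(\mathbb Z[Z]\) act on it, since only finitely many terms contribute at
each point. The operator \(X-Y\) is injective. Indeed, if \(Xg=Yg\), then
for fixed \(k\) the function \(g\) is constant on each line
\(m+n=\text{const}\), and each such line leaves the region \(m,n\ge1\).

\begin{prop}\label{prop:square}
  We have
  \[
    \sD(m,n,0)=\Biggl(\,\prod_{j=1}^{m+n-1}
    \eta_j^{\,jH_j}\,\Pi_j^{\,E_j}\,e_{m+2n-j}^{\,E_j-2(mn-1)r_j}\Biggr)^2 .
  \]
\end{prop}

\begin{proof}
  In Lemma~\ref{lem:system}, the combinations (b)\({}-Y\)(a) and
  (d)\({}-XZ\)(c) eliminate \(\sP\) and \(\sP^*\):
  \begin{align*}
    (1-Y)(\sD-[\eta_m])&=(X-Y)\sQ+Y(1-X)\sS,\\
    (1-XZ)(\sD-[\eta_n])&=Z(Y-X)\sQ^*+X(1-YZ)\sS .
  \end{align*}
  Multiply these by \((1+X)/(1-Y)\) and \((1+YZ)/(1-XZ)\), respectively,
  and use (e) and (f). We get
  \begin{align*}
    (1+X)(\sD-[\eta_m])&=\frac{X-Y}{1-Y}\,\sL+(X^2+Y)\,\sS,\\
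    (1+YZ)(\sD-[\eta_n])&=-\frac{Z(X-Y)}{1-XZ}\,\sL^*+(X+Y^2Z)\,\sS .
  \end{align*}
  Since \((1+X)(X+Y^2Z)-(1+YZ)(X^2+Y)=(X-Y)(1-XYZ)\), eliminating \(\sS\)
  gives
  \begin{equation}\label{eq:solved}
    (X-Y)(\sD-U\sL-U^*\sL^*)
    =\frac{(1+X)(X+Y^2Z)[\eta_m]-(1+YZ)(X^2+Y)[\eta_n]}{1-XYZ},
  \end{equation}
  where
  \[
    U=\frac{X+Y^2Z}{(1-Y)(1-XYZ)},\qquad
    U^*=\frac{Z(X^2+Y)}{(1-XZ)(1-XYZ)} .
  \]
  Write \(\sL=[\eta_n]+[\Pi_{n+k}]+\sE\) and
  \(\sL^*=[\eta_m]+[\Pi_{n+k}]+\sE^*\), where \(\sE\) and \(\sE^*\) collect
  the factors \(e_j\), including those in \(\Lambda_{n+k}\). Put
  \[
    \sD_\Pi=(U+U^*)[\Pi_{n+k}],\qquad
    \sD_e=U\sE+U^*\sE^*,\qquad
    \sD_\eta=\sD-\sD_\Pi-\sD_e .
  \]
  We compute these three functions at \(k=0\). We record exponents by
  generating functions in which \((m,n)\) is marked by \(X^mY^n\), so that
  the operators \(X\) and \(Y\) act by multiplication. Let
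  \(\pi(X)=\sum_{m\ge1}mX^m=X/(1-X)^2\).

  \smallskip\noindent
  \emph{The factors \(\Pi_j\).} We have
  \[
    U+U^*=\frac{X+YZ}{(1-Y)(1-XZ)}=\sum_{i,l\ge0}(X+YZ)(XZ)^iY^l .
  \]
  With \(a=m-i\) and \(b=n-l\), the term indexed by \((i,l)\) contributes
  \(\Pi_{m-a+b}^2\) to the power \((a-1)b+a(b-1)\) if \(a,b\ge1\), and it
  contributes nothing otherwise. By \eqref{eq:Ecells},
  \(\sD_\Pi(m,n,0)=\prod_j\Pi_j^{2E_j}\).

  \smallskip\noindent
  \emph{The factors \(\eta_j\).} The operator \(Z\) fixes \([\eta_m]\) and
  \([\eta_n]\). Using the identity
  \[
    (1-X^2)(X+Y^2)+(X-Y)(X^2+Y)=X(1+Y)(1-XY)
  \]
  and its image under \(X\leftrightarrow Y\), we obtain from
  \eqref{eq:solved} that
  \[
    (X-Y)\sD_\eta=\frac{X(1+Y)}{1-X}[\eta_m]-\frac{Y(1+X)}{1-Y}[\eta_n].
  \]
  The exponents of \(\eta_j^{2j}\) in \([\eta_m]\) and \([\eta_n]\) have
  generating functions \(X^j\pi(Y)\) and \(Y^j\pi(X)\). As \(X-Y\) is
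  injective, \(\sD_\eta\) is a product of powers of the \(\eta_j^{2j}\),
  and the exponent of \(\eta_j^{2j}\) has generating function
  \[
    \pi(X)\pi(Y)\,\frac{(1-X)(1+Y)X^j-(1+X)(1-Y)Y^j}{X-Y}
    =\pi(X)\pi(Y)\left((1-XY)\frac{X^j-Y^j}{X-Y}-X^j-Y^j\right).
  \]
  The coefficient of \(X^mY^n\) is \(0\) for \(j\ge m+n\). For \(j<m+n\) it is
  \[
    r_j(m+n-j)-n(m-j)_+-m(n-j)_+ .
  \]
  This equals \(H_j\), as one checks in the three cases \(j\le\min(m,n)\),
  \(\min(m,n)\le j\le\max(m,n)\), and \(j\ge\max(m,n)\).

  \smallskip\noindent
  \emph{The factors \(e_j\).} Mark \(e_j^2\) by \(t^j\). The generating
  functions of \(\sE\) and \(\sE^*\) are
  \[
    t^{2k}\pi(X)\left(\pi(Yt)-\frac{(1+t)^2}t\pi(Yt^2)\right),\qquad
    t^{2k}\pi(Yt^2)\left(\pi(Xt)-\frac{(1+t)^2}t\pi(X)\right),
  \]
  so \(Z\) acts as multiplication by \(t^2\). Put
  \[
    \alpha=2+t,\qquad\beta=t+2t^2,\qquad\zeta=XYt^2,\qquad
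    \Theta=(1-X)(1-Xt)(1-Yt)(1-Yt^2).
  \]
  The two expressions in large parentheses equal
  \[
    -\frac{Yt^2(1-Y)(\alpha-\beta Y)}{(1-Yt)^2(1-Yt^2)^2},\qquad
    -\frac{X(1-Xt^2)(\beta-\alpha Xt^2)}{t^2(1-X)^2(1-Xt)^2}.
  \]
  Hence the generating function of \(\sD_e\) at \(k=0\) is
  \(-\zeta M/\Theta^2\), where
  \[
    (1-\zeta)M=(X+Y^2t^2)(\alpha-\beta Y)(1-Xt)^2
    +(X^2+Y)(\beta-\alpha Xt^2)(1-Yt)^2 .
  \]
  On the right, the coefficients of \(\alpha\) and of \(\beta\) are each
  divisible by \(1-\zeta\), and we find
  \begin{align}
    \notag
    M&=\alpha\bigl(X(1+\zeta)-2X^2t+Y^2t^2-\zeta\bigr)
    +\beta\bigl(Y(1+\zeta)+X^2-2Y^2t-XY\bigr)\\
    \label{eq:M}
    &=(1+\zeta)(\alpha X+\beta Y)-3t(X^2+Y^2t^2)-(t+4t^2+t^3)XY .
  \end{align}
  By \eqref{eq:Ecells}, the exponents claimed in the proposition have
  generating function
  \[
    \sum_{m,n\ge1}X^mY^n\sum_{a=1}^m\sum_{b=1}^n
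    (2ab-a-b-2mn+2)\,t^{2n+a-b}.
  \]
  Substituting \(m=a+i\) and \(n=b+l\) turns this into
  \[
    -\sum_{a,b\ge1}\ \sum_{i,l\ge0}
    \bigl((a-1)+(b-1)+2al+2bi+2il\bigr)(Xt)^a(Yt)^bX^i(Yt^2)^l,
  \]
  whose sum is
  \[
    -\frac\zeta\Theta\left(\frac{Xt}{1-Xt}+\frac{Yt}{1-Yt}
    +\frac{2Yt^2}{(1-Xt)(1-Yt^2)}+\frac{2X}{(1-X)(1-Yt)}
    +\frac{2\zeta}{(1-X)(1-Yt^2)}\right).
  \]
  Over the common denominator \(\Theta\), the expression in parentheses
  has numerator \eqref{eq:M}. So the two generating functions agree, and
  the proof is complete.
\end{proof}

\subsection{The sign}
\label{sec:sign}

It remains to extract a square root.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
  Both sides of \eqref{eq:disc} are rational functions of \(\pp\) that
  are regular at the admissible points. By Lemma~\ref{lem:res} and
  Proposition~\ref{prop:square}, their squares agree on a dense set.
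  Hence the two rational functions agree up to a sign that depends only
  on \(m\) and \(n\). By Lemma~\ref{lem:point}, it is enough to check this
  sign for one \(\D\)-pair.

  Take the derivative and the Hermite polynomials with \(b_n=0\) and
  \(\lambda_n=\wl_n=n\). Then \(e_j=\Pi_j=\theta_j=1\), so the product in
  \eqref{eq:disc} is positive. In particular, the real polynomial
  \(F_{m,n}\) has simple zeros. The sign of its discriminant is
  \((-1)^c\), where \(c\) is the number of conjugate pairs of nonreal zeros.

  The number of real zeros was found by Karlin and Szeg\H{o} \cite{KS},
  and it can be recovered as follows. Here \(\N F=F^2\), so \eqref{eq:C}
  and induction on \(m\) and \(n\) show that \(F_{m,n}>0\) on \(\mathbb R\)
  for even \(m\). For odd \(m\), \eqref{eq:A} then gives
  \(F_{m,n}F_{m,n+1}'-F_{m,n}'F_{m,n+1}>0\) on \(\mathbb R\). Thus
  \(F_{m,n+1}/F_{m,n}\) increases from \(-\infty\) to \(+\infty\) on each
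  interval cut out by the real zeros of \(F_{m,n}\). By induction on \(n\),
  the polynomial \(F_{m,n}\) has exactly \(n\) real zeros. In both cases
  \(c=n\lfloor m/2\rfloor\equiv n\binom m2\pmod2\), as required.
\end{proof}

\section{Applications to Askey schemes}
\label{sec:app}

In this section, we write out Theorem~\ref{thm:disc} for some
individual families. Each family in the Askey and \(q\)-Askey schemes
gives a \(\D\)-pair for its forward shift operator, normalized as in
Remark~\ref{rem:normal}. The finite families are included: we treat
\(N\) as a free parameter and then specialize, since both sides of
\eqref{eq:disc} are rational in the parameters.

The right-hand side of \eqref{eq:disc} is unchanged when all \(e_j\) are
multiplied by \(c\) and all \(\Pi_j\) by \(c^3\). Up to this scaling,
\(e_j\) and \(\Pi_j\) can be read off from \eqref{eq:ePi} and the values
of \(\lambda_n\) and \(\wl_n\) in \cite{KLS} or \cite[Appendix~A]{IJKS}.
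Table~\ref{tab:data} lists some cases. The exponents are always those
in \eqref{eq:exponents}.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.35}
  \begin{tabular}{l|c|l}
    family & \(e_j\) & \(\Pi_j\)\\ \hline
    Hermite, with \(\lambda_n=n\) & \(1\) & \(1\)\\
    Laguerre & \(1\) & \(j+\alpha\)\\
    Jacobi & \(j+\alpha+\beta\) & \(4(j+\alpha)(j+\beta)\)\\
    Bessel & \(j+a\) & \(-4\)\\
    Charlier & \(1\) & \(a\)\\
    Meixner & \(1\) & \(c(j+\beta-1)/(1-c)^2\)\\
    Hahn & \(j+\alpha+\beta\)
      & \((j+\alpha)(j+\beta)(N+1-j)(j+\alpha+\beta+N+1)\)\\
    Wilson & \(j+a+b+c+d-2\)
      & \(\prod_{y\in\{a+b,\,a+c,\,a+d,\,b+c,\,b+d,\,c+d\}}(j+y-1)\)\\
    Askey--Wilson & \(q^{1-j/2}(1-abcdq^{j-2})\)
      & \(\frac14(1-q)q^{5/2-3j}
        \prod_{y\in\{ab,ac,ad,bc,bd,cd\}}(1-yq^{j-1})\)
  \end{tabular}
  \medskip
  \caption{The numbers \(e_j\) and \(\Pi_j\). In all rows but the last,
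    \(\eta_j=j\) and \(\theta_j=1\).}
  \label{tab:data}
\end{table}

The first row gives \(\disc(F_{m,n})=(-1)^{n\binom m2}\prod_jj^{\,jH_j}\),
which is the theorem of Roberts \cite{Roberts} in monic form. The second
row gives the following result.

\begin{cor}\label{cor:laguerre}
  Let \(\Omega\) be the ordinary Wronskian of the Laguerre polynomials
  \(L_n^{(\alpha)},\dots,L_{n+m-1}^{(\alpha)}\) in their standard
  normalization. For all \(\alpha\in\mathbb C\) and \(m,n\ge1\),
  \[
    \disc(\Omega)=(-1)^{n\binom m2}
    \left(\,\prod_{i=0}^{m-1}\frac{i!}{(n+i)!}\right)^{2mn-2}
    \prod_{j=1}^{m+n-1}j^{\,jH_j}(\alpha+j)^{E_j}.
  \]
\end{cor}

\begin{proof}
  The leading coefficient of \(L_j^{(\alpha)}\) is \((-1)^j/j!\), so
  \(\Omega=\pm F_{m,n}\prod_{i=0}^{m-1}i!/(n+i)!\). If \(\alpha\) is not a
  negative integer, the formula follows from Theorem~\ref{thm:disc}.
  Both sides are polynomials in \(\alpha\), so it holds in general.
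\end{proof}

The generalized Laguerre polynomial \(T^{(\mu)}_{M,N}\) of Clarkson and
Dunning is \(\Omega\) with \(m=N\), \(n=M+1\), and \(\alpha=\mu+N\); see
\cite[Section~3]{CD}. Thus Corollary~\ref{cor:laguerre} evaluates, for
all \(M\) and \(N\), the discriminant whose factorization is conjectured
in \cite[Conjecture~8.1]{CD}. It agrees with the six values in
\cite[Table~8.1]{CD}. For example, \(m=n=3\) gives
\[
  \disc\bigl(T^{(\mu)}_{2,3}\bigr)=
  -\frac{(\mu+4)^2(\mu+5)^8(\mu+6)^{16}(\mu+7)^8(\mu+8)^2}
  {2^{60}\,3^{21}\,5^{11}} .
\]

\begin{exam}[Jacobi]
  For the monic Wronskian of
  \(P_n^{(\alpha,\beta)},\dots,P_{n+m-1}^{(\alpha,\beta)}\), we obtain
  \[
    \disc(F_{m,n})=(-1)^{n\binom m2}\,2^{mn(mn-1)}
    \prod_{j=1}^{m+n-1}
    \frac{j^{\,jH_j}\bigl((\alpha+j)(\beta+j)\bigr)^{E_j}}
    {(\alpha+\beta+m+2n-j)^{2(mn-1)r_j-E_j}} .
  \]
  The case \(m=1\) is the formula of Stieltjes and Hilbert. For Legendre
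  polynomials, \(F_{2,2}=x^4-\frac25x^2+\frac15\), and both sides equal
  \(2^{12}/5^5\). For \(j\le\min(m,n)\) we have \(E_j=mj^2-(j^3+2j)/3\),
  the cubic that appears in Almkvist's conjecture
  \cite[Conjecture~2]{Almkvist}. We have not worked out the translation
  between his polynomials and ours.
\end{exam}

\begin{exam}[Askey--Wilson]
  Let \(f_n\) be the monic Askey--Wilson polynomial, and let \(\D\) be
  the Askey--Wilson operator. Then
  \begin{multline*}
    \disc(F_{m,n};\A,\D)=
    \frac{2(-1)^{n\binom m2}}{q^{mn/2}+q^{-mn/2}}
    \prod_{j=1}^{m+n-1}
    \left(\frac{q^{j/2}-q^{-j/2}}{q^{1/2}-q^{-1/2}}\right)^{jH_j}
    \left(\frac{1-abcdq^{m+2n-j-2}}{q^{(m+2n-j-2)/2}}\right)^{E_j-2(mn-1)r_j}\\
    \times\prod_{j=1}^{m+n-1}
    \left(\frac{1-q}{4q^{3j-5/2}}
    \prod_{y\in\{ab,ac,ad,bc,bd,cd\}}(1-yq^{j-1})\right)^{E_j}.
  \end{multline*}
\end{exam}

\begin{exam}[Charlier]
  Here \(u=x+\frac12\) and \(v=x-\frac12\), and the theorem gives
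  \[
    \disc(F_{m,n};\A,\D)
    =(-1)^{n\binom m2}a^{\binom{mn}2}\prod_{j=1}^{m+n-1}j^{\,jH_j}.
  \]
  For instance, with \(w=x-a-\frac12\) we have
  \(F_{2,2}=w^4-w^2+2aw+3a^2\), and
  \[
    \A F_{2,2}=w^4+\tfrac12w^2+2aw+3a^2-\tfrac3{16},\qquad
    \D F_{2,2}=4w^3-w+2a .
  \]
  The resultant of these two polynomials is \(2^83^3a^6\), as predicted.
\end{exam}

\section{Final remarks}
\label{sec:final}

Our results assume that \(uv\) has degree two. The definition in
\cite{IJKS} also allows \(\deg(uv)\le1\). No operator in the Askey and
\(q\)-Askey schemes is of that kind, and we have not defined Wronskians
in that case.

We have considered only consecutive degrees, which correspond to
rectangular partitions. Rational solutions of the Painlev\'e equations
also involve Wronskians of other shapes, such as the Okamoto polynomials
treated in \cite{Roberts}. It is natural to ask which shapes give a
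factorization for the Askey--Wilson polynomials. One may also ask
whether Theorem~\ref{thm:disc} has an analogue for elliptic biorthogonal
rational functions, where the conic \(\Gamma(t,x)=0\) is replaced by a
symmetric biquadratic curve.

\begin{thebibliography}{99}

\bibitem{Almkvist}
G.~Almkvist.
A four-parametric rational solution to Painlev\'e VI.
arXiv:math/0304382, 2003.

\bibitem{CMP}
K.~Castillo, D.~Mbouna, and J.~Petronilho.
On the functional equation for classical orthogonal polynomials on lattices.
arXiv:2102.00033, 2021.

\bibitem{CD}
P.~A. Clarkson and C.~Dunning.
Rational solutions of the fifth Painlev\'e equation. Generalised Laguerre
polynomials.
arXiv:2304.01579, 2023.

\bibitem{Duran}
A.~J. Dur\'an.
Wronskian type determinants of orthogonal polynomials, Selberg type
formulas and constant term identities.
arXiv:1207.4331, 2012.

\bibitem{Ismail}
M.~E.~H. Ismail.
\textit{Classical and Quantum Orthogonal Polynomials in One Variable}.
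Cambridge University Press, Cambridge, 2005.

\bibitem{IJKS}
M.~E.~H. Ismail, J.~Jang, J.~S. Kim, and D.~Stanton.
Discriminants and resultants of orthogonal polynomials.
arXiv:2611.20962, 2026.

\bibitem{KS}
S.~Karlin and G.~Szeg\H{o}.
On certain determinants whose elements are orthogonal polynomials.
\textit{J. Analyse Math.}, 8:1--157, 1960/61.

\bibitem{KJ}
M.~Kenfack~Nangho and K.~Jordaan.
Structure relations of classical orthogonal polynomials in the quadratic
and \(q\)-quadratic variable.
arXiv:1801.10554, 2018.

\bibitem{KLS}
R.~Koekoek, P.~A. Lesky, and R.~F. Swarttouw.
\textit{Hypergeometric Orthogonal Polynomials and Their \(q\)-Analogues}.
Springer, Berlin, 2010.

\bibitem{OS}
S.~Odake and R.~Sasaki.
Casoratian identities for the Wilson and Askey--Wilson polynomials.
arXiv:1308.4240, 2013.

\bibitem{Roberts}
D.~P. Roberts.
Discriminants of some Painlev\'e polynomials.
In \textit{Number Theory for the Millennium, III}, pages 205--221.
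A K Peters, Natick, MA, 2002.

\bibitem{Szego}
G.~Szeg\H{o}.
\textit{Orthogonal Polynomials}.
American Mathematical Society, Providence, RI, fourth edition, 1975.

\bibitem{TK}
C.~Tan and R.~Korhonen.
Askey--Wilson version of Second Main Theorem for holomorphic curves in
projective space.
arXiv:2412.08510, 2024.

\end{thebibliography}

\end{document}
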